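\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}

\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{The depth of the essential ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Write a finite $p$-group as $H\times V$, with $V$ elementary abelian of the
largest possible rank~$r$, and let $c$ be the rank of the centre of~$H$.
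The essential ideal in its mod-$p$ cohomology ring, if nonzero, has depth at
least $c+\min(r,2)$. We show that this bound is attained for every prime~$p$
and all $c\geq1$ and $r\geq2$. This determines all the pairs of Krull
dimension and depth that occur for essential ideals.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $G$ be a finite $p$-group and $k$ a field of characteristic~$p$. The
classes in $H^*(G,k)$ which vanish on all maximal subgroups form the essential
ideal $\Ess(G)$. Carlson asked whether this ideal is finitely generated and
free over a polynomial subalgebra, that is, whether it is a Cohen--Macaulay
module (Question~5.4 in~\cite{Carlson}). Green~\cite{Green} proved that it is
whenever $C_p\times C_p$ is not a direct factor of~$G$. Altunbulak Aksu and
Green~\cite{AG} proved the same for elementary abelian groups, and
Kuhn~\cite{Kuhn} obtained an analogue for central essential cohomology.

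In this paper we find the best possible bound for the depth of $\Ess(G)$, with
no hypothesis on~$G$. Throughout we write $G=H\times V$, where $V$ is
elementary abelian of rank~$r$ and $H$ has no direct factor of order~$p$. We
denote by $c$ the $p$-rank of the centre of~$H$.

\begin{bigthm}\label{ThmA}
If $\Ess(G)$ is nonzero, then it has Krull dimension $c+r$ and depth at least
$c+\min(r,2)$.
\end{bigthm}

\noindent
Green's theorem is the case $r\leq1$, and the Cohen--Macaulay property is seen
to extend to $r=2$. For larger~$r$ the bound stops growing. Our main result is
that it is nevertheless always sharp.

\begin{bigthm}\label{ThmB}
Let $p$ be any prime, and let $c\geq1$ and $r\geq2$. There is a finite
$p$-group~$H$, with centre of $p$-rank~$c$ and no direct factor of order~$p$,
such that $\Ess(H\times C_p^r)$ is nonzero and has depth exactly $c+2$.
\end{bigthm}

\begin{bigcor}\label{CorC}
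Let $p$ be a prime and $a,b$ positive integers. There is a finite $p$-group
whose essential ideal has Krull dimension~$a$ and depth~$b$ if and only if
$b=a$ or $3\leq b<a$.
\end{bigcor}

Theorem~\ref{ThmA} is proved in \S\ref{s:lower}, by the comodule method used in
\cite{BH,Green,Kuhn}. In \S\ref{s:criterion} we show that the bound is attained
if $H$ has essential classes satisfying certain relations. These relations are
realised first in a module of coinvariants (\S\ref{s:coinv}), then in a
pro-$p$ group which maps onto a surface group (\S\ref{s:prop}), and finally in
a finite quotient with prescribed centre (\S\ref{s:finite}). Depth and
dimension are unchanged by field extension, so we take $k=\F_p$ and write
$H^*(G)$ for $H^*(G,k)$.

\section{The lower bound}\label{s:lower}
\noindent
For a class $\lambda$ of degree one, set $\bar\lambda=\lambda$ if $p=2$ and
$\bar\lambda=\beta\lambda$ if $p$ is odd. Let $S_V\subseteq H^*(V)$ be the
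polynomial algebra generated by the~$\bar v$ for $v\in H^1(V)$. The Dickson
invariants $d_i\in S_V$ are defined by
\[
\Theta(X)=\prod_{0\neq v\in H^1(V)}(X-\bar v)=\sum_{i=0}^r d_iX^{p^i-1}.
\]
Recall that $d_0,\ldots,d_{r-1}$ is a regular sequence, and that for $r\geq2$
the class $d_{r-1}$ is nonzero on every maximal subgroup of~$V$
(see~\cite{Wilkerson}).

Let $C$ be the largest central elementary abelian subgroup of~$H$. As $H$ has
no direct factor of order~$p$, the Frattini subgroup $\Phi(H)$ contains~$C$.
Choose $\zeta_1,\ldots,\zeta_c\in H^*(H)$ restricting to a homogeneous system
of parameters for $H^*(C)$, and put $R=k[\zeta]\otimes S_V$. By Lemmas 1.1
and~1.2 of~\cite{Green}, $\Ess(G)$ is a finitely generated $R$-module, of
dimension $c+r$ if it is nonzero. So its depth may be computed over~$R$.

The next lemma is a form of Lemma~2.1 in~\cite{Green}. We write
$\mu\colon H\times C\to H$ for multiplication.

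\begin{lemma}\label{l:comod}
Let $Y$ be a graded $H^*(H)$-module which is bounded below. Suppose that $Y$ is
an $H^*(C)$-comodule whose structure map satisfies $\psi(ay)=\mu^*(a)\psi(y)$.
Then $Y$ is free over $k[\zeta]$.
\end{lemma}

\begin{proof}
The counit splits $\psi$, so $Y$ is a $k[\zeta]$-summand of $Y\otimes H^*(C)$.
Filter the latter by degree in~$Y$. The layers are sums of copies of $H^*(C)$,
and hence free. So $Y\otimes H^*(C)$ is free, and so is its graded
summand~$Y$.
\end{proof}

The maximal subgroups of $G$ are the groups $K'\times V$ with $K'$ maximal
in~$H$, and the groups
\[
K_{v,\lambda}=\ker(v-\lambda)\cong H\times\ker v
\qquad(0\neq v\in H^1(V),\ \lambda\in H^1(H)).
\]
Those of the first kind show that $\Ess(G)\subseteq\Ess(H)\otimes H^*(V)$.
Restriction to $K_{v,\lambda}$ is the $H^*(H)$-linear substitution
$v\mapsto\lambda$, $\bar v\mapsto\bar\lambda$. Thus an element $f\in S_V$
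restricts to $1\otimes\Res_{\ker v}(f)$, plus terms of positive degree in
$H^*(H)$. If $\Res_{\ker v}(f)\neq0$, then looking at lowest terms shows that
$f$ is regular on $Y\otimes H^*(\ker v)$, for every graded $H^*(H)$-module~$Y$
which is bounded below.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Every maximal subgroup $K$ of $G$ contains~$C$. So the restriction map
$H^*(G)\to\prod_KH^*(K)$ is a map of comodules, and Lemma~\ref{l:comod} applies
to its kernel, image and cokernel. Therefore $\zeta_1,\ldots,\zeta_c$ is a
regular sequence on $\Ess(G)$, and the sequence
\[
0\longrightarrow\Ess(G)\longrightarrow H^*(G)\longrightarrow\prod_KH^*(K)
\]
stays exact modulo $(\zeta)$. Write $0\to Y\to Y'\to Y''$ for this reduction.
As $Y'$ is free over~$S_V$, the element $d_{r-1}$ is regular on~$Y$ if
$r\geq1$. If $r\geq2$ it is regular on $Y''$ too, by the remarks above. Then
$Y/d_{r-1}Y$ embeds in $Y'/d_{r-1}Y'$, on which $d_0$ is regular.
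\end{proof}

\section{A criterion for equality}\label{s:criterion}
\noindent
Fix $r\geq2$, and set
\[
m_i=\frac{p^i-1}{p-1},\qquad m=m_{r-1},\qquad q=p^{r-1}=1+(p-1)m .
\]
Let $W'$ be a vector space with basis $x_1,\ldots,x_q$ in degree one, and $A'$
its symmetric algebra. Let $\tau$ be a variable of degree $p-1$. Define $B$ to
be the quotient of $A'[\tau]$ by the relations $x^p=x\tau$ for $x\in W'$ and by
all elements of degree greater than~$q$. A basis of $B$ is given by the
monomials of degree at most~$q$ in which each $x_i$ has exponent less than~$p$.
Let $B'$ be the span of all these monomials except~$\tau^m$. It is an
$A'$-submodule, and contains $W'B$.

\begin{lemma}\label{l:B}
No $b\in B'$ satisfies $xb=x\tau^m$ for all $x\in W'$.
\end{lemma}

\begin{proof}
Such a $b$ could be taken homogeneous of degree $q-1$. Setting $\tau=1$ would
turn $\tau^m-b$ into a function on $\F_p^q$ which is $1$ at the origin and $0$
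elsewhere. But a polynomial function of degree less than $q(p-1)$ sums to zero
over $\F_p^q$.
\end{proof}

Let $\Gamma$ be a finitely generated pro-$p$ group, possibly finite. We use
continuous cohomology and define $\Ess(\Gamma)$ as before. A \emph{ladder}
for~$\Gamma$ is a sequence $e_0,\ldots,e_{m-1}$ of homogeneous essential
classes such that, for all $\lambda\in H^1(\Gamma)$,
\begin{equation}\label{e:ladder}
\bar\lambda^pe_j=\bar\lambda e_{j+1}\quad(0\leq j<m-1),\qquad
\bar\lambda^{p+1}e_{m-1}=0 .
\end{equation}
We call the ladder \emph{detected} if there are linear maps
$W'\to H^1(\Gamma)$, $x\mapsto\lambda_x$ and $\eps\colon\Ess(\Gamma)\to B'$
with
\[
\eps(e_{m-1})=\tau^{m-1},\qquad\eps(\bar\lambda_xe)=x\,\eps(e),\qquad
\text{and, for odd $p$,}\quad\eps(\lambda_xe)=0
\]
for all $x\in W'$ and $e\in\Ess(\Gamma)$.

\begin{proposition}\label{p:criterion}
If $H$ has a detected ladder, then $\Ess(G)$ is nonzero and has depth $c+2$.
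\end{proposition}

\begin{proof}
We shall show that the second Koszul cohomology group of $\Ess(G)$ with respect
to $d_0,\ldots,d_{r-1}$ is nonzero. This group is
$\operatorname{Tor}^R_{r-2}(R/(d_0,\ldots,d_{r-1}),\Ess(G))$. So the depth is
then at most $c+2$ by the Auslander--Buchsbaum formula, and
Theorem~\ref{ThmA} gives equality.

Put $\phi_\lambda=\bar\lambda^pe_{m-1}$ and, for $0\leq i<r$,
\[
g_i=\sum_{0\leq l<i}d_l\,e_{m-m_i+m_l}\in\Ess(H)\otimes S_V .
\]
For $i\geq1$, the relations~\eqref{e:ladder} show that
$\bar\lambda^{p^l}e_{m-m_i}$ equals $\bar\lambda e_{m-m_i+m_l}$ if $l<i$,
equals $\phi_\lambda$ if $l=i$, and is zero if $l>i$. Hence
$\bar\lambda g_i+d_i\phi_\lambda=\Theta(\bar\lambda)\bar\lambda e_{m-m_i}$.
For $i=0$ we have $g_0=0$ and
$d_0\phi_\lambda=\Theta(\bar\lambda)\phi_\lambda$.

Choose one nonzero $v$ from each of the $m_r$ lines in $H^1(V)$, and let $L$ be
the product of the corresponding~$\bar v$. On $K_{v,\lambda}$ we have
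$\bar v=\bar\lambda$ and $\Theta(\bar\lambda)=0$. Therefore
\begin{equation}\label{e:res}
Lg_i=-d_i\,(L/\bar v)\,\phi_\lambda\quad\text{on }K_{v,\lambda},
\qquad 0\leq i<r .
\end{equation}
It follows that the classes $d_iLg_j-d_jLg_i$ are essential. They form a Koszul
$2$-cocycle for $\Ess(G)$.

Suppose that this cocycle is the coboundary of $(h_i)$, with $h_i\in\Ess(G)$.
Then $(Lg_i-h_i)$ is a $1$-cocycle for the free $S_V$-module
$\Ess(H)\otimes H^*(V)$. As $r\geq2$, there is an $f$ in this module with
$Lg_i-h_i=-d_if$ for all~$i$. Since $d_{r-1}$ is regular on
$H^*(K_{v,\lambda})$, equation~\eqref{e:res} shows that
$f-(L/\bar v)\phi_\lambda$ vanishes on $K_{v,\lambda}$. By division with
remainder it lies in
$(v-\lambda,\bar v-\bar\lambda)\cdot\bigl(\Ess(H)\otimes H^*(V)\bigr)$.

Apply $\eps$ to the first tensor factor, and to the second apply the projection
$H^*(V)\to S_V$, which for odd~$p$ kills the ideal generated by $H^1(V)$. We
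obtain $f'\in B'\otimes S_V$ with
\[
f'\equiv(L/\bar v)\,x\tau^m\pmod{\bar v-x}
\qquad\text{for all $x\in W'$ and all chosen $v$.}
\]
If $v'\neq v$ is another chosen class, then $\bar v'$ and $\bar v'-x$ are
regular on $(B'\otimes S_V)/(\bar v-x)$, again by looking at lowest terms. So
the case $x=0$ gives $f'=Lg$ for some $g\in B'\otimes S_V$. For general~$x$ we
may now cancel $L/\bar v$. We find that $xg-x\tau^m$ is divisible by each
$\bar v-x$, and hence by their product. Let $b\in B'$ be the constant term
of~$g$. Then $xb-x\tau^m\in x^{m_r}B'$, which is zero since $m_r>q$. This
contradicts Lemma~\ref{l:B}.
\end{proof}

\section{Coinvariants}\label{s:coinv}
\noindent
Put $D=p^r+q$ and $n=D+1$. Let $W=W'\oplus kz\oplus W''$ with $\dim W''=n$, and
let $A$ be the symmetric algebra of~$W$.

Grade the $A'$-module $N'=\Hom(B',k)$ so that its part of degree $q-i$ is dual
to the part of degree~$i$ of~$B'$. Write $N'=F/\cR$, where $F$ is a finitely
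generated graded free $A'$-module in nonnegative degrees. Set
\[
N=(A\otimes_{A'}F)/A(z\otimes\cR),\qquad
E=\bigoplus_jE_j,\quad E_j=\Hom(N_j,k).
\]
Then $F$ is an $A'$-submodule of~$N$. Setting $z$ and $W''$ to zero gives a
surjection $N\to N'$. Dually, $B'$ is an $A$-submodule of~$E$ on which $z$ and
$W''$ act as zero.

\begin{lemma}\label{l:div}
Every element of $W$ outside $W'\oplus kz$ is regular on~$N$. Moreover
$B'\subseteq xE$ for every nonzero $x\in W$.
\end{lemma}

\begin{proof}
The first claim holds because $N$ is obtained from $N/W''N$ by adjoining a
basis of $W''$ as polynomial variables. For the second we must show that if
$xf=0$ in~$N$, then $f$ maps to zero in~$N'$. We may assume that $x=x'+az$ with
$x'\in W'$ and $a\in k$. Let $f_0\in F$ be the term of $f$ of degree zero in
$z$ and~$W''$. If $x'\neq0$, then $x'f_0=0$ and so $f_0=0$. If $x'=0$, then
$zf_0=0$ and so $f_0\in\cR$.
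\end{proof}

Adjoin variables of degree one, and set
\begin{gather*}
S=A[u_0,\ldots,u_n],\qquad S^\circ=A[u_1,\ldots,u_n],\\
N[u]=N\otimes_AS,\qquad M=\Hom(N[u]_D,k).
\end{gather*}
Every invertible linear substitution of $S$ which fixes $W$ pointwise acts on
$N[u]$ and on~$M$. Let $P\cong W^{n+1}$ be the group of translations
$u_i\mapsto u_i+x_i$ with $x_i\in W$.

A hyperplane of $W''$ has more than $D$ elements, and their differences are
regular on~$N$. So the Vandermonde determinant gives:
\begin{itemize}
\item[$(*)$] A polynomial of degree at most $D$ with coefficients in $N[u]$ is
zero if it vanishes whenever its variables take values in a given hyperplane
of~$W''$.
\end{itemize}
In particular, an element of $N[u]_D$ which is fixed by a subgroup of index at
most~$p$ in~$P$ is independent of every~$u_i$, and so lies in~$N_D$. Hence the
module of coinvariants $M_P$ is~$E_D$.

Now consider $E[\xi_0,\xi_1,\ldots]$. Give $E_j$ weight~$j$ and $\xi_i$
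weight~$p^i$. Let $\cH$ be the part of weight~$D$, and $\cH_d\subseteq\cH$ the
part of degree~$d$ in the~$\xi_i$. Thus $\cH_0=E_D$ and $\cH_n=0$. We make
$\cH$ a graded $A$-module by letting $x\in W$ act as
\[
\xi(x)=\sum_{i\geq0}\xi_ix^{p^i}.
\]
This is the formula for Milnor's coaction of the dual Steenrod
algebra~\cite{Milnor}. The following lemma is modelled on the familiar
description of natural maps between symmetric powers by Steenrod operations.

\begin{lemma}\label{l:iota}
The $A$-module $\cH$ is generated by $\cH_0$. The identification $\cH_0=M_P$
extends to an $A$-linear map $\iota\colon\cH\to(S^\circ\otimes M)_P$.
\end{lemma}

\begin{proof}
We must show that $\pi\colon A_d\otimes E_D\to\cH_d$ is onto, and that its
kernel maps to zero in $(S^\circ_d\otimes M)_P$. As $\cH_n=0$, we may assume
that $d\leq n$. The dual of $\cH_d$ consists of the families $(f_{\mathbf i})$,
indexed by $\mathbf i=(i_1,\ldots,i_d)$ and symmetric in these indices, with
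$f_{\mathbf i}\in N$ of degree $D-\sum_jp^{i_j}$. The transpose $\pi^*$ sends
such a family to the map $A_d\to N_D$ given by
\begin{equation}\label{e:transpose}
x_1\cdots x_d\longmapsto
\sum_{\mathbf i}x_1^{p^{i_1}}\cdots x_d^{p^{i_d}}f_{\mathbf i}
\qquad(x_1,\ldots,x_d\in W).
\end{equation}
By $(*)$ this transpose is injective, so $\pi$ is onto.

The dual of $(S^\circ_d\otimes M)_P$ is the space of $P$-maps
$\theta\colon S^\circ_d\to N[u]_D$. It remains to show that the restriction of
any such $\theta$ to $A_d$ is in the image of~$\pi^*$. Put
$f=\theta(u_1\cdots u_d)$. If $i=0$ or $i>d$, then $f$ is fixed by the
translations of~$u_i$, and so does not involve~$u_i$. If $1\leq i\leq d$, then
$(g-1)(g'-1)f=0$ for all translations $g,g'$ of~$u_i$. Viewing $f$ as a
polynomial in $u_i$, we get $f(X+X')-f(X)-f(X')+f(0)=0$ from~$(*)$. So $u_i$
occurs in $f$ only with exponent zero or a power of~$p$.

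Let $f_{\mathbf i}$ be the coefficient of
$u_1^{p^{i_1}}\cdots u_d^{p^{i_d}}$ in~$f$, and let $g_i$ translate $u_i$
by~$x_i$. Applying $\prod_{i=1}^d(g_i-1)$ to $f$ shows that
$\theta(x_1\cdots x_d)$ is the right hand side of~\eqref{e:transpose}. This
expression is therefore symmetric in the~$x_i$, and by $(*)$ the family
$(f_{\mathbf i})$ is symmetric.
\end{proof}

\begin{lemma}\label{l:h}
There are homogeneous elements $h_0,\ldots,h_{m-1}\in\cH_{>0}$ such that:
\begin{enumerate}
\item $\xi(x)^ph_j=\xi(x)h_{j+1}$ for $j<m-1$, and $\xi(x)^{p+1}h_{m-1}=0$,
for all $x\in W$;
\item $h_j\in\xi(x)\cH_{>0}$ for every nonzero $x\in W$;
\item the specialisation $\xi=(1,0,0,\ldots)$ sends $h_j$ to $\tau^j\in B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B[\xi]$ put $\eta=\sum_i\xi_i\tau^{m_i}$ and $b_j=(\tau\eta^{p-1})^j$. We
claim that $b_j\in B'[\xi]$ for $j<m$. Writing formally $\tau=\sigma^{p-1}$, we
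have $\tau^m=\sigma^{q-1}$ and
$b_j=(\sum_i\xi_i\sigma^{p^i})^{(p-1)j}$. As $(p-1)j<q-1$, the base~$p$ digits
of $(p-1)j$ sum to less than $(r-1)(p-1)$. So every exponent of $\sigma$ in
$b_j$ is a sum of fewer than $(r-1)(p-1)$ powers of~$p$. The number $q-1$ is
not such a sum, which proves the claim.

As an element of $E[\xi]$, each $b_j$ has weight~$q$. So
$h_j=\xi_0^{p^r}b_j$ lies in $\cH_{>0}$, and (3) is clear. It suffices to
check (1) for $x\in W'$, as $z$ and $W''$ kill~$B'$. Then $\xi(x)=x\eta$ in
$B[\xi]$, whence $\xi(x)^p=\xi(x)\tau\eta^{p-1}$. Also $\xi(x)^{p+1}b_{m-1}$
has all its coefficients in degrees greater than~$q$, so it is zero.

For (2), use Lemma~\ref{l:div} to write $b_j=xb$ with $b\in E[\xi]$ of weight
$q+1$. Put $\eta_x=\sum_i\xi_ix^{p^i-1}$, so that $\xi(x)=x\eta_x$. Since
$x^{p^r}$ kills $B'$, we have
$h_j=\eta_x^{p^r}b_j=\xi(x)\,\eta_x^{p^r-1}b$, and
$\eta_x^{p^r-1}b\in\cH_{>0}$.
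\end{proof}

\section{A pro-$p$ group with a detected ladder}\label{s:prop}
\noindent
Fix $c\geq1$. Let $U$ be the elementary abelian group with
$H^1(U)=W\oplus\langle u_0,\ldots,u_n\rangle$. The map
$\lambda\mapsto\bar\lambda$ identifies $S$ with a subalgebra of $H^*(U)$. Let
$\omega_1\in U$ satisfy $u_0(\omega_1)=1$ and be killed by
$W,u_1,\ldots,u_n$. Choose a free $\Z_p$-module $T'$ with $T'/pT'=M$, and set
\[
T=T'\oplus\Z_pt\oplus\Z_p^{c-1},\qquad\Delta=U\times T .
\]
Consider the following automorphisms of~$\Delta$. Each is the identity on the
factors not mentioned.
\begin{itemize}
\item[(I)] For each element of $P$ which fixes $u_0$: the induced map on~$U$,
together with some lift to $T'$ of the induced map on~$M$.
\item[(II)] The same for each substitution $u_0\mapsto u_0+w$ with
$w\in W\oplus\langle u_1,\ldots,u_n\rangle$.
\item[(III)] For each linear form on~$M$: the map $y\mapsto y+f(y)t$ for
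$y\in T'$, where $f\colon T'\to\Z_p$ is some lift of the form.
\item[(IV)] Multiplication by $1+p$ on $T'\oplus\Z_pt$.
\end{itemize}
Let $\ell$ be the number of automorphisms in this list. They fix~$\omega_1$.
They generate a $p$-group of automorphisms of $U\times T/pT$, and so lie in a
pro-$p$ group of automorphisms of~$\Delta$.

Let $\Pi$ be the pro-$p$ completion of the fundamental group of the closed
orientable surface of genus $\ell+1$, with standard generators
$a_1,b_1,\ldots,a_{\ell+1},b_{\ell+1}$. Let $a_1,\ldots,a_\ell$ act on $\Delta$
by the automorphisms listed, and let the other generators act trivially. Set
\[
\Gamma=\Delta\rtimes\Pi,\qquad\Delta^\circ=\Delta/\langle\omega_1\rangle,
\qquad\Gamma^\circ=\Delta^\circ\rtimes\Pi .
\]
Then $H^1(\Gamma)=H^1(\Gamma^\circ)=W\oplus H^1(T)^\Pi\oplus H^1(\Pi)$.

Recall that $\Pi$ is a Demushkin group, and so satisfies Poincar\'e duality in
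dimension two (\S I.4.5 in~\cite{Serre}). Thus $H^2(\Pi,Y)\cong Y_\Pi$ naturally
for finite $k\Pi$-modules~$Y$, and restriction to an open subgroup corresponds
to the transfer on coinvariants. For any extension $\Gamma_1$ of $\Pi$ by a
finitely generated abelian pro-$p$ group~$\Delta_1$, the last column of the
Lyndon--Hochschild--Serre spectral sequence therefore provides a natural
$H^*(\Gamma_1)$-linear map
\[
\gamma\colon H^*(\Delta_1)_\Pi\longrightarrow H^{*+2}(\Gamma_1).
\]
Here $H^*(\Gamma_1)$ acts on the left hand side by restriction to~$\Delta_1$.

\begin{lemma}\label{l:gysin}
If $\Gamma_1=\Delta_1\rtimes\Pi$ and all the $b_i$ act trivially on~$\Delta_1$,
then $\gamma$ is injective and its image contains $\Ess(\Gamma_1)$.
\end{lemma}

\begin{proof}
The action factors through the free pro-$p$ group $\Pi_{\mathrm f}$ obtained by
killing the~$b_i$. As $\Pi_{\mathrm f}$ has cohomological dimension one, every
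invariant class in $H^*(\Delta_1)$ extends to
$\Delta_1\rtimes\Pi_{\mathrm f}$, and hence to~$\Gamma_1$. So the spectral
sequence collapses, and $\gamma$ is injective.

An essential class vanishes on~$\Delta_1$, so it has a leading term in
$H^1(\Pi,H^*(\Delta_1))$. No differential meets this column, either for $\Pi$
or for its open subgroups. So the leading term restricts to zero on every
maximal subgroup of~$\Pi$. For $i=1,2$, let $\Pi^{(i)}$ be the maximal subgroup
containing all the standard generators except~$b_i$. Represent the leading term
by a cocycle which vanishes on~$\Pi^{(1)}$. It is a coboundary on~$\Pi^{(2)}$,
so it also vanishes on the trivially acting element~$b_1$. Hence it is zero,
and the class lies in the image of~$\gamma$.
\end{proof}

Let $\kappa$ be the rank of~$T$. The ring $H^*(T)$ is an exterior algebra, and
$H^{\kappa-1}(T)\cong T/pT$ as $\Pi$-modules. So $S^\circ\otimes M$ is a
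subspace of $H^*(\Delta^\circ)$. Now $P$ is generated by substitutions of types
(I) and~(II). We therefore have a map
$(S^\circ\otimes M)_P\to H^*(\Delta^\circ)_\Pi$, and may define
\[
e_j=\gamma\iota(h_j)\in H^*(\Gamma^\circ).
\]

\begin{lemma}\label{l:ladder}
The $e_j$ form a ladder for $\Gamma^\circ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:iota}, every element of $\iota(\cH_{>0})$ is a sum of classes
$a\otimes y$ with $a\in A_{>0}$ and $y\in M$. Observe that
\begin{equation}\label{e:inv}
a\otimes y'=0\text{ in the $\Pi$-coinvariants whenever $a\in A_{>0}$ and $y'$
is $\Pi$-invariant,}
\end{equation}
since $xa'=(g-1)(u_1a')$ for $a'\in A$ if $g$ translates $u_1$ by~$x$.

Write $\lambda\in H^1(\Gamma^\circ)$ as $x+\lambda_T+\lambda_\Pi$. The
restriction of $\bar\lambda$ to $\Delta^\circ$ is $x\in A$ for odd~$p$, and
$x+\lambda_T$ for $p=2$. As $\lambda_Ty$ lies in the trivial module
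$H^\kappa(T)$, equation~\eqref{e:inv} shows that $\lambda_T$ kills
$\iota(\cH_{>0})$. Hence
\[
\bar\lambda\cdot\gamma\iota(h)=\gamma\iota(\xi(x)h)
\qquad\text{for }h\in\cH_{>0},
\]
and \eqref{e:ladder} follows from Lemma~\ref{l:h}(1). It remains to show that
$e_j$ vanishes on $\ker\lambda$ for $\lambda\neq0$. There are three cases.

If $x\neq0$, then $e_j$ is a multiple of $\bar\lambda$ by
Lemma~\ref{l:h}(2), and we are done.

Suppose that $x=0$ and $\lambda_T\neq0$. Then $\ker\lambda$ is an extension of
$\Pi$ by $U/\langle\omega_1\rangle\times\ker\lambda_T$. Restriction from $T$ to
$\ker\lambda_T$ kills the hyperplane $\lambda_TH^{\kappa-2}(T)$ of
$H^{\kappa-1}(T)$. So its image in this degree has dimension at most one, and
consists of invariants. Now apply \eqref{e:inv} and the naturality of~$\gamma$.

Finally suppose that $\lambda=\lambda_\Pi$, with kernel $\Pi'$ in~$\Pi$. We
claim that a linear form $f$ on $T/pT$ which is fixed by $\Pi'$ is fixed
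by~$\Pi$. The maps of type~(III) induce a group of order greater than~$p$ on
$T/pT$. The image of $\Pi'$ meets it nontrivially, and so $f(t)=0$. Likewise
$f|_M\in N[u]_D$ is fixed by a subgroup of index at most~$p$ in~$P$, and so
lies in~$N_D$. Such an $f$ is fixed by all four types of automorphism, as
claimed. Dually, $\Pi$ acts trivially on $(T/pT)_{\Pi'}$. The transfer of
$a\otimes y$ to the $\Pi'$-coinvariants is therefore $a\otimes py=0$.
\end{proof}

\begin{lemma}\label{l:detected}
The inflation of this ladder to $\Gamma$ is detected.
\end{lemma}

\begin{proof}
The inflation is a ladder since $H^1(\Gamma)=H^1(\Gamma^\circ)$. For $x\in W'$,
let $\lambda_x$ be the corresponding class in $W\subseteq H^1(\Gamma)$. The
projections $H^*(U)\to S$ and $H^*(T)\to H^{\kappa-1}(T)\to M$ are equivariant.
Follow their tensor product with the map $S\otimes M\to E$ which sends
$a\otimes y$ to the functional $f\mapsto y(af)$ on $N_{D-\deg a}$. Since the
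substitutions fix $N$ pointwise, this gives an $A$-linear map
\[
\ev\colon H^*(\Delta)_\Pi\longrightarrow E .
\]
For odd~$p$ it kills all multiples of the classes in $W\subseteq H^1(U)$. The
composite $\ev\circ\,\iota$ and the specialisation $\xi=(1,0,0,\ldots)$ are both
$A$-linear maps $\cH\to E$. They agree on $\cH_0$, and so are equal.

By Lemma~\ref{l:gysin}, each $e\in\Ess(\Gamma)$ is $\gamma(w)$ for a
unique~$w$. The class $e$ vanishes on the maximal subgroup
$(\ker z\times T)\rtimes\Pi$, to which the same lemma applies. So $w$ restricts
to zero in $H^*(\ker z\times T)_\Pi$. The restriction map
$H^*(\Delta)\to H^*(\ker z\times T)$ is onto, with kernel generated by $z$
and~$\bar z$. Hence $w$ has a representative in this kernel, and
$\ev(w)\in zE$. As $z\cR=0$ in~$N$, the functional $\ev(w)$ vanishes on~$\cR$.
Its restriction to $F$ is thus an element $\eps(e)$ of $\Hom(F/\cR,k)=B'$. The
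map $\eps$ is $A'$-linear, kills multiples of the $\lambda_x$ for odd~$p$, and
sends $e_j$ to $\tau^j$ by Lemma~\ref{l:h}(3).
\end{proof}

\section{Finite quotients}\label{s:finite}
\noindent
We need the following lemma in order to control the centre.

\begin{lemma}\label{l:surface}
Let $\Pi_0\leq\Phi(\Pi)$ be an open normal subgroup of~$\Pi$. There is an open
normal subgroup $\Pi_1\leq\Pi_0$ of $\Pi$ such that $Q=\Pi/\Pi_1$ has the
following properties. Its centre is nontrivial and cyclic; let $\omega_3$ be a
central element of order~$p$. If $\pi\in Q$ satisfies
$[\pi,Q]\subseteq\langle\omega_3\rangle$, then $\pi$ lies in $\Pi_0/\Pi_1$ and
commutes with $a_1,\ldots,a_\ell$.
\end{lemma}

\begin{proof}
Let $\Pi_a$ be the closed subgroup generated by $a_1,\ldots,a_\ell$. Map $\Pi$
to $\Pi_a\wr C_p$ by sending $a_i$ to $(a_i,1,\ldots,1)$ for $i\leq\ell$,
sending $a_{\ell+1}$ to a generator of~$C_p$, and killing the~$b_i$. This shows
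that $\Pi_a$ meets its conjugate by $a_{\ell+1}$ trivially, and so has trivial
core. By compactness there is an open subgroup $\Pi_2\geq\Pi_a$ whose core
$\Pi_3$ lies in~$\Pi_0$. The group $\Pi/\Pi_3$ acts faithfully on the set
$\Omega=\Pi/\Pi_2$.

By the Chevalley--Weil formula for the homology of an unramified cover of a
surface,
\[
\Pi_3^{\mathrm{ab}}\otimes_{\Z_p}\Q_p\cong
\Q_p^2\oplus\Q_p[\Pi/\Pi_3]^{2\ell}.
\]
So there is an equivariant homomorphism $\Pi_3\to\Z_p^\Omega$ with open image.
For large~$s$, the image $J$ of $\Pi_3$ in $(\Z/p^s)^\Omega$ contains all the
elements of order~$p$. Let $\Pi_1$ be the kernel of $\Pi_3\to J$. Then $J$ is
its own centraliser in~$Q$. The centre of $Q$ therefore consists of the
constant functions in~$J$, and is cyclic.

If $[\pi,Q]\subseteq\langle\omega_3\rangle$, then $g\mapsto[\pi,g]$ is a
homomorphism to a group of order~$p$. It kills $\Phi(Q)\supseteq J$, and so
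$\pi\in J$. For $i\leq\ell$, the function $(a_i-1)\pi$ on $\Omega$ is constant.
It vanishes at the coset $\Pi_2$, which $a_i$ fixes, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Continuous cohomology is the direct limit of the cohomology of the finite
quotients, and a ladder is defined by finitely many equations. So the ladder of
Lemma~\ref{l:ladder} is inflated from a ladder for a finite quotient
$\Gamma/\Gamma_0$, where $\omega_1\in\Gamma_0\leq\Phi(\Gamma)$. Inflation along
a surjection with kernel in the Frattini subgroup preserves essential classes
and ladders. So every finite quotient of $\Gamma$ by a subgroup of $\Gamma_0$
has a ladder. This ladder is detected by inflating to $\Gamma$ and applying the
map $\eps$ of Lemma~\ref{l:detected}. By Proposition~\ref{p:criterion}, it is
enough to find such a quotient $H$ with centre of rank~$c$ and no direct factor
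of order~$p$.

Choose $\nu\geq2$ with $p^{\nu-1}T\leq\Gamma_0$. Choose an open normal subgroup
$\Pi_0$ of $\Pi$ which lies in $\Gamma_0$ and acts trivially on
$U\times T/p^\nu T$. Take $Q$ and $\omega_3$ from Lemma~\ref{l:surface}, and put
\[
T_\nu=(T'\oplus\Z_pt)/p^\nu,\qquad\omega_2=p^{\nu-1}t\in T_\nu,\qquad
\tilde H=(U\times T_\nu)\rtimes Q .
\]
The elements $\omega_1,\omega_2,\omega_3$ are central of order~$p$ in
$\tilde H$, and lie in the image of~$\Gamma_0$. Set
\[
C_0=\langle\omega_1\omega_2^{-1},\omega_1\omega_3^{-1}\rangle,\qquad
H'=\tilde H/C_0,\qquad H=H'\times(\Z/p^\nu)^{c-1}.
\]
Then $H$ is a quotient of $\Gamma$ by a subgroup of~$\Gamma_0$.

Suppose that $(u,y,\pi)\in\tilde H$ has central image in~$H'$. Then
$[\pi,Q]\subseteq\langle\omega_3\rangle$. So $\pi$ acts trivially on
$U\times T_\nu$ and commutes with $a_1,\ldots,a_\ell$. For each standard
generator $g$ of~$\Pi$, the commutator
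\[
\bigl((g-1)u,\ (g-1)y,\ [g,\pi]\bigr)
\]
lies in~$C_0$. We check that at most one of its components is nontrivial.
\begin{itemize}
\item The first can be nontrivial only for $g$ of type~(II). Indeed for
type~(I) it lies in $\ker u_0$, which meets $\langle\omega_1\rangle$ trivially,
and the other generators fix~$U$.
\item The second can be nontrivial only for types (III) and~(IV). Indeed for
types (I) and~(II) it lies in $T'/p^\nu T'$, which meets
$\langle\omega_2\rangle$ trivially.
\item The third can be nontrivial only for $g\notin\{a_1,\ldots,a_\ell\}$.
\end{itemize}
But every nontrivial element of $C_0$ has at least two nontrivial components.
Hence $u$ and $y$ are fixed by~$\Pi$, and $\pi$ is central in~$Q$. Type~(II)
now forces $u\in\langle\omega_1\rangle$. Type~(IV) forces $py=0$, and then
type~(III) forces $y\in\langle\omega_2\rangle$.

So $Z(H')\cong Z(Q)$ is cyclic, and its subgroup of order~$p$ is generated by
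$\omega_1\in\Phi(H')$. Therefore $Z(H)$ has rank~$c$, and its elements of
order~$p$ lie in $\Phi(H)$. This means that $H$ has no direct factor of
order~$p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorC}]
The essential ideal of an elementary abelian group $V$ is nonzero and free
over~$S_V$ (Theorem~1.2 and Lemma~2.2 in~\cite{AG}). This deals with $H=1$, and
realises every pair with $b=a$. If $H\neq1$, then $c\geq1$, and by
Theorem~\ref{ThmA} a nonzero essential ideal is Cohen--Macaulay or has depth at
least three. For $3\leq b<a$, apply Theorem~\ref{ThmB} with $c=b-2$ and
$r=a-c$.
\end{proof}

\section{Concluding remarks}

\subsection*{The number of generators of $H$}
The groups of Theorem~\ref{ThmB} grow with~$r$. For $p=2$ this is unavoidable,
as the next result shows. It also shows that if $H$ is a two-generator
$2$-group, then $\Ess(H\times V)$ is zero or Cohen--Macaulay for every~$V$.

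\begin{proposition}
Let $p=2$, and suppose that $H$ can be generated by $s$ elements, where
$2\leq s\leq r$. If $\Ess(G)$ is nonzero, then its depth is at least
$c+r-s+2$.
\end{proposition}

\begin{proof}
For this proof, let $W$ be an $s$-dimensional space mapping onto $H^1(H)$, let
$A$ be its symmetric algebra, and put $E=\Ess(H)$. The factors $x+v$ of
$\Theta(x)$ are regular modulo each other on $E\otimes S_V$. Hence
$\Ess(G)=\bigcap_{x\in W}\Theta(x)(E\otimes S_V)$. Now $\Theta(0)=d_0$, and
modulo $\Theta(x)$ we have $d_0\equiv x(d_1+d_2x^2+\cdots)$. The second factor
is regular modulo $\Theta(x)$, as one sees on filtering by degree in~$E$. So
dividing by $d_0$ gives
\[
\Ess(G)\cong\{g\in E\otimes S_V\mid xg\in\Theta(x)(E\otimes S_V)
\text{ for all }x\neq0\}.
\]
The remainder of $X\Theta(X)$ on division by $\prod_{x\in W}(X+x)$ has the form
$\sum_{i<s}d_i'X^{2^i}$, where $d_i'\in A[d_0,\ldots,d_{r-1}]$ is congruent to
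$d_i$ modulo~$W$. Thus $\Theta(x)=\sum_{i<s}d_i'x^{2^i-1}$ for $x\neq0$. The
ring $A\otimes S_V$ is free over the polynomial ring
$A[d_0',\ldots,d_{s-1}',d_s,\ldots,d_{r-1}]$. So $\Ess(G)$ is a direct sum of
shifted copies of $Y[d_s,\ldots,d_{r-1}]$, where $Y$ is the kernel of
\[
E[d_0',\ldots,d_{s-1}']\longrightarrow
\prod_{x\neq0}E[d_0',\ldots,d_{s-1}']/(\Theta(x)),\qquad g\longmapsto(xg)_x .
\]
This is a map of $H^*(C)$-comodules, and each factor on the right is isomorphic
to $E[d_1',\ldots,d_{s-1}']$. The proof of Theorem~\ref{ThmA} shows that
$\zeta_1,\ldots,\zeta_c,d_1',d_0'$ is a regular sequence on~$Y$. Adjoining
$d_s,\ldots,d_{r-1}$ gives the result.
\end{proof}

We have not proved an analogue for odd primes. Nor have we determined which
depths strictly between $c+2$ and $c+r$ occur when $c$ and $r$ are both
prescribed.

\end{document}
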